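\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{define}[theorem]{Definition}

\DeclareMathOperator{\Per}{Per}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Spectral minimal partitions and the Faber--Krahn bound in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Faber--Krahn inequality bounds the energy of a spectral minimal partition from below by treating every cell as a ball. Ball packings and boxes both miss this bound by a factor that is exponential in the dimension. We show that minimal partitions do not. In every dimension $d\geq2$, the largest density of disjoint sets with a given ground state energy lies between $1/(4e)$ and $1-c$ times the Faber--Krahn bound, where $c>0$ is an absolute constant. This determines the asymptotic constant of the optimal partition problem up to a bounded additive error. It improves Pleijel's nodal domain theorem by a factor independent of the dimension, and shows that no lower bound for partitions can improve it by more than $4e$. On spheres we prove that the Faber--Krahn bound is sharp up to an absolute factor in volume, for all dimensions and all numbers of cells. We also show that the simplicial partition into cones is optimal up to an additive constant.
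\end{abstract}

\maketitle

\section{Introduction}

Let $(M^d,g)$ be a closed Riemannian manifold with Laplace eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$. A \underline{$k$-partition} of $M$ is a family of $k$ disjoint, nonempty open sets $\Omega_1,\ldots,\Omega_k$. Writing $\lambda_1(\Omega)$ for the Dirichlet ground state energy of $\Omega$, we set
\begin{equation}
 \fL_k(M):=\inf\ \max_{1\leq i\leq k}\lambda_1(\Omega_i),
\end{equation}
where the infimum is over all $k$-partitions. A partition attaining it is a \underline{spectral minimal partition} \cite{HHT09}. If an eigenfunction $\psi_k$ for $\lambda_k$ has $\nu(\psi_k)$ nodal domains, then
\[
 \fL_{\nu(\psi_k)}(M)\leq\lambda_k\leq\fL_k(M).
\]
Lower bounds for the minimal energy therefore give lower bounds for the nodal deficiency of $\psi_k$.

The local theory of the partition energy is well developed. Its Morse index at a generic nodal partition is the nodal deficiency \cite{BKS12}, and its Hessian is a two-sided Dirichlet-to-Neumann map, whether or not the partition is bipartite \cite{BCCM22,BCCKM}. Much less is known about the global minimum. Apart from Courant sharp nodal partitions, it has been found in only a few cases, such as three cells on the sphere \cite{HHT10} and, very recently, on the disk \cite{S26}; see also the survey \cite{BH17}.

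For large $k$ the geometry of $M$ drops out, and
\begin{equation}
\label{cd}
 \fL_k(M)\sim c_d\,\big(k/|M|\big)^{2/d}
\end{equation}
for a constant $c_d$ that depends only on the dimension. Finding $c_d$ is a central problem of the subject, and its value is not known for any $d\geq2$. In the plane it is conjectured to be the ground state energy of the regular hexagon of unit area \cite{CL07,HHT09}. The corresponding statement for convex polygonal cells has recently been announced in \cite{Li26}.

The basic lower bound comes from the Faber--Krahn inequality. Let $V_d$ be the volume of the Euclidean ball with ground state energy $1$. Then $c_d\geq V_d^{2/d}$, so we can write
\begin{equation}
\label{beta}
 c_d=(V_d/\beta_d)^{2/d},\qquad 0<\beta_d\leq1 .
\end{equation}
We call $\beta_d$ the \underline{efficiency}. It is the fraction of the number of cells permitted by Faber--Krahn that can actually be fitted into a large region. It is also the factor by which partitions improve the theorem of Pleijel \cite{P56} and B\'erard--Meyer \cite{BM82}. If $\omega_d$ is the volume of the unit ball, Weyl's law gives
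\begin{equation}
\label{pleijel}
 \limsup_{k\to\infty}\frac{\nu(\psi_k)}{k}\leq\beta_d\,\Pi_d,
 \qquad \Pi_d:=\frac{(2\pi)^d}{\omega_dV_d},
\end{equation}
and $\Pi_d$ is Pleijel's constant.

Bourgain \cite{B15} and Steinerberger \cite{St14} proved that $\beta_2<1$, using the fact that disks do not tile. The argument of \cite{St14} applies in each dimension, with a gain that depends on $d$. In the other direction, the evident constructions are exponentially poor. A packing of balls has efficiency equal to its density, which is at most $2^{-(0.599+o(1))d}$ \cite{KL78}. Cubes, which in the plane give Polterovich's conjectured optimal Pleijel constant \cite{P09}, have efficiency $(e/2\pi+o(1))^{d/2}$. These results leave an exponentially wide range for $\beta_d$, and they suggest that the packing obstruction becomes much stronger as $d$ grows.

The purpose of this paper is to close that range up to absolute constants. We prove in Theorem~\ref{thm:main} that $\beta_d$ is bounded away from both $0$ and $1$, uniformly in $d$. The construction behind the lower bound also applies to a fixed number of cells on a sphere. In Section~\ref{sec:example} we use it to find, up to a bounded error, the lowest degree of homogeneity with which $k$ cells can meet at a point.

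\section{Statement of results}

We begin with a definition of $\beta_d$ that does not involve a limit.

\begin{define}
Let $N(\Lambda,\Omega)$ be the largest number of disjoint open subsets of $\Omega$ whose ground state energies are all less than $\Lambda$. Then
\[
 \beta_d:=\sup_Q\frac{V_d\,N(1,Q)}{|Q|},
\]
where the supremum is over all open cubes $Q\subset\bbR^d$.
\end{define}

Lemma~\ref{lem:limit} below shows that \eqref{cd}, \eqref{beta} and \eqref{pleijel} hold with this definition. Our main result is the following.

\begin{theorem}
\label{thm:main}
There is an absolute constant $c>0$ such that
\begin{equation}
\label{main}
 \frac1{4e}<\beta_d\leq1-c\qquad\text{for every }d\geq2 .
\end{equation}
The lower bound is achieved by a lattice arrangement: there are a lattice $\Gamma\subset\bbR^d$ of covolume less than $4eV_d$ and a bounded open set $\Omega$ with $\lambda_1(\Omega)<1$ whose $\Gamma$-translates are disjoint.
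\end{theorem}

In terms of the energy, this determines every unbounded term in the expansion of $c_d$. Let $-a=-2.338\ldots$ be the first zero of the Airy function.

\begin{cor}
\label{cor:cd}
The difference $c_d-V_d^{2/d}$ lies between two positive absolute constants for all $d\geq2$. In particular,
\begin{equation}
\label{expansion}
 c_d=\frac{\pi e}{2}\Big(d+2^{4/3}a\,d^{1/3}-\log d\Big)+O(1).
\end{equation}
\end{cor}

For comparison, cubes give $\pi^2d$, which is asymptotically $2\pi/e\approx2.31$ times too large. The expansion \eqref{expansion} also holds for the problem of Caffarelli and Lin \cite{CL07}, in which the maximum of the $\lambda_1(\Omega_i)$ is replaced by their mean. Indeed, the mean is at most the maximum, and it obeys the same Faber--Krahn bound by Jensen's inequality.

\begin{cor}
\label{cor:pleijel}
On every closed Riemannian manifold of dimension $d\geq2$,
\[
 \limsup_{k\to\infty}\frac{\nu(\psi_k)}{k}\leq(1-c)\,\Pi_d .
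\]
\end{cor}

\begin{rem}
The lower bound in \eqref{main} limits this method of proof. An argument that uses only the disjointness of the nodal domains and their ground state energies cannot give a constant below $\Pi_d/(4e)$ in any dimension.
\end{rem}

The next result is not asymptotic. Let $\Lambda_n(v)$ be the ground state energy of a cap that occupies a fraction $v$ of the round sphere $\bbS^n$.

\begin{theorem}
\label{thm:sphere}
For all $n\geq2$ and $k\geq2$,
\begin{equation}
\label{sphere}
 \Lambda_n\Big(\frac1k\Big)\leq\fL_k(\bbS^n)\leq\Lambda_n\Big(\frac1{80k}\Big).
\end{equation}
\end{theorem}

The first inequality is the classical Faber--Krahn inequality on the sphere \cite{FH76}. The second shows that it is sharp up to an absolute factor in volume, however $k$ and $n$ are related.

The constructions start from overlapping balls, and separate them by subtracting from each ground state all of the others. This combination is familiar from the work of Conti, Terracini and Verzini on segregated densities \cite{CTV05}. The cost of the separation is governed by the $L^1$ norm of the ground state, which is small in high dimension. Random translates have been used before to build tilings of small surface area \cite{KORW,AK09}, and the passage to lattices follows the proof of the Minkowski--Hlawka theorem \cite{Sie45}.

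The upper bound in \eqref{main} is a dimension-free form of the obstruction in \cite{B15,St14}. We do not compare cells with balls, since the known stability constants depend on $d$. Instead we view the partition through a Gaussian window of fixed width. An efficient cell then looks like a half-space, and three half-spaces cannot be disjoint. The use of Gaussian smoothing in isoperimetry goes back to Ledoux \cite{L94}, and the comparison with half-spaces follows ideas from \cite{E15,MN15}.

We do not determine $\beta_d$ in any dimension, and the hexagonal conjecture remains open. The constant $c$ given by the proof is very small, and we do not know whether $\beta_d$ converges as $d\to\infty$.

\subsection*{Outline}
Section~\ref{sec:prelim} treats the large $k$ limit and collects estimates for balls, caps and half-spaces.In Section~\ref{sec:separate} we construct partitions, proving the lower bound in Theorem~\ref{thm:main} and Theorem~\ref{thm:sphere}.
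The upper bound and the corollaries are proved in Section~\ref{sec:obstruction}.
In Section~\ref{sec:example} we apply the construction to the simplicial partition.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The large $k$ limit}

The following localization argument is standard. We include it to connect our definition of $\beta_d$ with \eqref{cd}.

\begin{lemma}
\label{lem:limit}
If $M$ is a closed manifold of dimension $d$, then
\[
 N(\Lambda,M)=(1+o(1))\,\beta_dV_d^{-1}|M|\,\Lambda^{d/2}
 \qquad\text{as }\Lambda\to\infty.
\]
Consequently \eqref{cd}, \eqref{beta} and \eqref{pleijel} hold.
\end{lemma}

\begin{proof}
By scaling, a Euclidean cube $Q$ satisfies $N(\Lambda,Q)\leq\beta_dV_d^{-1}|Q|\Lambda^{d/2}$ for every $\Lambda$. Filling $Q$ with copies of a nearly optimal smaller cube shows that this is an asymptotic equality.

Fix $\eps>0$, and call an open subset of $M$ a box if it is $(1+\eps)$-bi-Lipschitz to a Euclidean cube. There are finitely many disjoint boxes of total volume at least $(1-\eps)|M|$. Letting $\eps\to0$, this gives the lower bound for $N(\Lambda,M)$.

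There is also a finite cover of $M$ by boxes $U_l$ of total volume at most $(1+\eps)|M|$. Choose $\chi_l\in C_c^\infty(U_l)$ with $\sum\chi_l^2=1$. Since
\[
 \sum_l\int|\nabla(\chi_lu)|^2=\int|\nabla u|^2+\int u^2\sum_l|\nabla\chi_l|^2,
\]
any open set with $\lambda_1(\Omega)<\Lambda$ satisfies $\lambda_1(\Omega\cap U_l)<\Lambda+C$ for some $l$, where $C$ depends only on the $\chi_l$. Hence $N(\Lambda,M)\leq\sum_lN(\Lambda+C,U_l)$, which gives the upper bound.

Now \eqref{cd} and \eqref{beta} follow from $\fL_k(M)=\inf\{\Lambda:N(\Lambda,M)\geq k\}$. For \eqref{pleijel}, combine $\nu(\psi_k)\leq N(\lambda_k+1,M)$ with Weyl's law $k\sim(2\pi)^{-d}\omega_d|M|\lambda_k^{d/2}$.
\end{proof}

\subsection{The Euclidean ball}

Let $j$ be the first positive zero of the Bessel function $J_{d/2-1}$, and let $B\subset\bbR^d$ be the ball of radius $j$. Then $\lambda_1(B)=1$, and we abbreviate $V=V_d=\omega_dj^d$. We have
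\begin{equation}
\label{j}
 \frac{d(d+8)}4<j^2\leq\frac{d(d+4)}2 .
\end{equation}
The first inequality is Lorch's bound $j_{\nu,1}^2>(\nu+1)(\nu+5)$; see \cite{Lo93}. The second comes from the trial function $1-|x|^2$ on the unit ball. It follows that
\begin{equation}
\label{kappa}
 \kappa:=\frac{|\partial B|}{V}=\frac dj
 \qquad\text{satisfies}\qquad \frac45<\kappa<2 .
\end{equation}
In this notation the sharp isoperimetric and Sobolev inequalities read
\begin{equation}
\label{sobolev}
 \Per(E)\geq\kappa V^{1/d}|E|^{1-1/d},\qquad
 \int|\nabla f|\geq\kappa V^{1/d}\|f\|_{L^{d/(d-1)}} .
\end{equation}

Let $\psi$ be the positive, $L^2$-normalized ground state of $B$, and let $q$ be the constant value of $|\nabla\psi|$ on $\partial B$. The divergence theorem gives $\int\psi=q|\partial B|$, and Rellich's identity gives $jq^2|\partial B|=2$. Therefore
\begin{equation}
\label{L1}
 \Big(\int\psi\Big)^2=\frac{2dV}{j^2}.
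\end{equation}
This is smaller than the Cauchy--Schwarz bound $V$ by a factor of about $8/d$. That factor is what makes the lower bound in Theorem~\ref{thm:main} independent of $d$.

\subsection{Caps and half-spaces}

We need a substitute for \eqref{L1} in two other settings, both equipped with probability measures. The first is a cap in $\bbS^n$ with $n\geq3$. The second is a half-line $(t,\infty)$, with the standard Gaussian measure and the operator $-d^2/dx^2+x\,d/dx$. In either case, let $\Lambda(v)$ be the ground state energy of the set of measure $v$.

\begin{lemma}
\label{lem:cap}
Let $0<v\leq1/4$. Let $\psi$ be the positive, $L^2$-normalized ground state of the cap or half-line of measure $2v$, and set $A=\int\psi$ and $\theta=\Lambda(v)-\Lambda(2v)$. Then
\begin{equation}
\label{capL1}
 \big(\Lambda(2v)+2\theta\big)A^2\leq20\,v\,\theta .
\end{equation}
\end{lemma}

\begin{proof}
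Let $P(w)$ be the boundary measure of the set of measure $w$. We first show that $|\Lambda'|$ is nonincreasing on $(0,1/2]$. The Liouville transformation turns the eigenvalue problem into that of $-d^2/dr^2+W$ on an interval, where
\[
 W(r)=\frac{(n-1)(n-3)}{4\sin^2r}-\frac{(n-1)^2}4
 \qquad\text{or}\qquad
 W(r)=\frac{r^2}4-\frac12 .
\]
Both potentials are convex. For a convex potential, the lowest Dirichlet eigenvalue is a convex function of the endpoints of the interval \cite[Section~6]{BL76}. Thus $|d\Lambda/dr|$ does not increase as the set grows. Since $|\Lambda'(w)|=|d\Lambda/dr|/P(w)$, and $P$ increases on $(0,1/2]$, the claim follows. In particular,
\begin{equation}
\label{theta}
 \theta\geq v\,|\Lambda'(2v)| .
\end{equation}

Now set $w=2v$, and let $q$ be the boundary value of $|\nabla\psi|$. Hadamard's formula gives $|\Lambda'(w)|=q^2$, and the divergence theorem gives $\Lambda(w)A=qP(w)$. The superlevel sets of $\psi$ are smaller caps or half-lines. The ratio of boundary measure to measure is larger for these, because $\sin^{n-1}r$ and the Gaussian density are log-concave. The coarea formula therefore gives Cheeger's inequality
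\[
 \frac{P(w)}w\leq\int|\nabla(\psi^2)|\leq2\sqrt{\Lambda(w)} .
\]
Combining these facts with \eqref{theta}, we get
\[
 \Lambda(w)A^2=\frac{q^2P(w)^2}{\Lambda(w)}\leq4w^2|\Lambda'(w)|\leq16\,v\theta .
\]
Finally, $A^2\leq2v$ by the Cauchy--Schwarz inequality, and \eqref{capL1} follows.
\end{proof}

\section{Separating overlapping ground states}
\label{sec:separate}

Let $\{B_i\}$ be a locally finite family of smooth bounded domains in a Riemannian manifold, all with the same ground state energy $\lambda$. The domains may overlap. Let $\psi_i$ be the positive, $L^2$-normalized ground state of $B_i$, extended by zero, and let $\sigma_i$ be the surface measure on $\partial B_i$ with density $|\nabla\psi_i|$. Green's formula gives
\begin{equation}
\label{green}
 \int\nabla\psi_i\cdot\nabla\zeta=\lambda\int\psi_i\zeta-\int\zeta\,d\sigma_i
\end{equation}
for every Lipschitz function $\zeta$. In particular, $\sigma_i$ has total mass $\lambda\int\psi_i$. We define
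\[
 u_i:=\Big(\psi_i-\sum_{l\neq i}\psi_l\Big)_+,\qquad \Omega_i:=\{u_i>0\}.
\]
The open sets $\Omega_i$ are disjoint, since $\psi_i>\psi_l$ on $\Omega_i$ for every $l\neq i$.

\begin{lemma}
\label{lem:separate}
Let $\theta>0$. If
\begin{equation}
\label{loss}
 D_i:=\sum_{l\neq i}\Big(\int\psi_i\,d\sigma_l+2\theta\int\psi_i\psi_l\Big)<\theta,
\end{equation}
then $\Omega_i$ is nonempty and $\lambda_1(\Omega_i)<\lambda+\theta$.
\end{lemma}

\begin{proof}
Apply \eqref{green} with $\zeta=u_i$ to each term of $\psi_i-\sum_{l\neq i}\psi_l$. Since $0\leq u_i\leq\psi_i$, we obtain
\[
 \int|\nabla u_i|^2
 =\lambda\int u_i^2-\int u_i\,d\sigma_i+\sum_{l\neq i}\int u_i\,d\sigma_l
 \leq\lambda\int u_i^2+\sum_{l\neq i}\int\psi_i\,d\sigma_l .
\]
The inequality $(x-y)_+^2\geq x^2-2xy$, valid for $x,y\geq0$, gives
\[
 \int u_i^2\geq1-2\sum_{l\neq i}\int\psi_i\psi_l .
\]
Together these imply
\[
 \int|\nabla u_i|^2-(\lambda+\theta)\int u_i^2\leq D_i-\theta<0.
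\]
Thus $u_i$ is a nonzero element of $H^1_0(\Omega_i)$ with Rayleigh quotient less than $\lambda+\theta$.
\end{proof}

The quantity $D_i$ is a sum over pairs, so its average over random arrangements can be computed exactly.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $\psi_x$ and $\sigma_x$ be the ground state and the boundary measure of the ball $B+x$, and put $A=\int\psi_0$. For $\theta>0$ the function
\[
 F(x):=\int\psi_0\,d\sigma_x+2\theta\int\psi_0\psi_x
\]
is continuous and has compact support. By Fubini's theorem, $\int F=(1+2\theta)A^2$.

Siegel's mean value theorem \cite{Sie45} states that, for $d\geq2$, the average of $\sum_{x\in\Gamma\setminus\{0\}}F(x)$ over all lattices $\Gamma$ of covolume $1/\rho$ equals $\rho\int F$. Hence, for any
\[
 \rho<\frac{\theta}{(1+2\theta)A^2},
\]
there is a lattice of covolume $1/\rho$ for which this sum is less than $\theta$. Apply Lemma~\ref{lem:separate} to the balls $B+x$ with $x\in\Gamma$. The resulting sets are disjoint translates of one bounded open set, whose ground state energy is less than $1+\theta$.

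After dilating by $\sqrt{1+\theta}$, the energy is less than $1$, and the number of sets per unit volume is $\rho(1+\theta)^{-d/2}$. Now take $\theta=2/d$, and let $\rho$ approach its upper limit. By \eqref{L1} and \eqref{j}, the product of $V$ with this density approaches
\[
 \frac{j^2}{2d}\cdot\frac{\theta}{(1+2\theta)(1+\theta)^{d/2}}
 =\frac{j^2}{d(d+4)}\Big(1+\frac2d\Big)^{-d/2}
 >\frac1{4e}\cdot\frac{d+8}{d+4}.
\]
This proves the statement about lattices. Counting the translates contained in a large cube gives $\beta_d>1/(4e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
One cell of any $k$-partition occupies at most a fraction $1/k$ of the sphere. The lower bound is therefore a consequence of the Faber--Krahn inequality on $\bbS^n$ \cite{FH76}.

For the upper bound, put $v=1/(80k)$. Suppose first that $n=2$, and take a maximal family of disjoint open caps of measure $v$. Doubling their radii multiplies their measure by at most $4$ and produces a cover of the sphere. The family thus has at least $1/(4v)>k$ members, as required.

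Now let $n\geq3$. Choose $2k$ caps of measure $2v$, with independent, uniformly distributed centers. We use the notation of Lemma~\ref{lem:cap}, so that $\lambda=\Lambda_n(2v)$ and $\lambda+\theta=\Lambda_n(v)$. For $l\neq i$, rotation invariance gives
\[
 \mathbb E\int\psi_i\,d\sigma_l=\lambda A^2,\qquad
 \mathbb E\int\psi_i\psi_l=A^2 .
\]
By \eqref{capL1},
\[
 \mathbb E\,D_i=(2k-1)(\lambda+2\theta)A^2<40kv\theta=\frac\theta2 .
\]
There is consequently a choice of centers with $\sum_{i=1}^{2k}D_i<k\theta$. Since every $D_i$ is nonnegative, at least $k$ of them are less than $\theta$. By Lemma~\ref{lem:separate}, the corresponding sets $\Omega_i$ form a $k$-partition with energy less than $\Lambda_n(v)$.
\end{proof}

\section{A dimension-free obstruction}
\label{sec:obstruction}

We now prove the upper bound in Theorem~\ref{thm:main}. The first step passes from the eigenvalue to the perimeter, with constants that do not depend on $d$.

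\begin{lemma}
\label{lem:level}
Let $0<\eps\leq1/10$. Suppose $\Omega\subset\bbR^d$ is a bounded open set with $\lambda_1(\Omega)<1$ and $|\Omega|\leq(1+\eps^2)V$. Then $\Omega$ contains an open set $E$ with smooth boundary such that
\[
 |E|\geq(1-\eps)V,\qquad \Per(E)\leq(1+\eps)\kappa V .
\]
\end{lemma}

\begin{proof}
Choose a nonnegative $u\in C_c^\infty(\Omega)$ with $\int|\nabla u|^2<\int u^2$. For $0<t<\max u$, let $\mu(t)=|\{u>t\}|/V$. Suppose that no regular superlevel set of $u$ has the required properties. Together with \eqref{sobolev}, this gives $\Per(\{u>t\})\geq VP(\mu(t))$ for almost every $t$, where
\[
 P(v):=\begin{cases}\kappa v^{1-1/d},&v<1-\eps,\\
 P_1:=(1+\eps)\kappa,&v\geq1-\eps .\end{cases}
\]
The coarea formula and the Cauchy--Schwarz inequality then yield
\begin{equation}
\label{PS}
 \frac1V\int|\nabla u|^2\geq\int_0^{\max u}\frac{P(\mu(t))^2}{|\mu'(t)|}\,dt .
\end{equation}

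We claim that the Riccati equation
\begin{equation}
\label{riccati}
 y'=1+\frac{y^2}{P^2},\qquad y(0)=0,
\end{equation}
has a finite solution on $[0,1+\eps^2]$. For $0<v<1$, let $B_v$ be the ball of volume $vV$ concentric with $B$. With $\psi$ the ground state of $B$, set
\[
 y_0(v):=\frac{\int_{B_v}\psi}{V\,\psi|_{\partial B_v}} .
\]
Since $\int_{B_v}\psi$ equals the flux of $-\nabla\psi$ through $\partial B_v$, differentiation gives
\[
 y_0'=1+\frac{y_0^2}{(\kappa v^{1-1/d})^{2}}.
\]
Thus $y_0$ solves \eqref{riccati} on $[0,1-\eps]$. Moreover, $-(1/y_0)'\geq\kappa^{-2}$ on $(0,1)$, and $1/y_0\to0$ as $v\to1$. It follows that $y_0(1-\eps)\leq\kappa^2/\eps$.

Beyond $1-\eps$ the function $P$ is constant, and the solution continues for a further length
\[
 P_1\arctan\frac{P_1}{y_0(1-\eps)}
 \geq P_1\arctan\frac{(1+\eps)\eps}{\kappa}
 \geq(1+\eps)^2\eps\,(1-\eps^2)>\eps+\eps^2 .
\]
Here we used $\arctan x\geq x(1-x^2/3)$ and $\kappa>4/5$. This proves the claim.

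Write $y(v)=v+G(v)$, where $G'=y^2/P^2$ and $G(0)=0$. The function $G\circ\mu$ is nonnegative and nonincreasing, so
\[
 \int2t\,G(\mu(t))\,dt\geq\int t^2\,G'(\mu(t))\,|\mu'(t)|\,dt .
\]
Evaluating $y$ and $P$ at $\mu(t)$, we conclude that
\[
 \frac1V\int u^2=\int2t\,\mu\,dt
 \leq\int\Big(2ty-\frac{t^2y^2|\mu'|}{P^2}\Big)dt
 \leq\int\frac{P^2}{|\mu'|}\,dt .
\]
By \eqref{PS} this gives $\int u^2\leq\int|\nabla u|^2$, contrary to the choice of $u$.
\end{proof}

The second step takes place in Gaussian space. Let $\gamma$ be the standard Gaussian measure on $\bbR^d$. Let $\varphi$ and $\Phi$ be the one-dimensional Gaussian density and distribution function, and put $I=\varphi\circ\Phi^{-1}$. The Gaussian isoperimetric inequality \cite{Bo75} states that the Gaussian perimeter of a set $A$ is at least $I(\gamma(A))$. We also use the quantities
\[
 b(A):=\int_Az\,d\gamma(z),\qquad \Delta(A):=I(\gamma(A))-|b(A)| .
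\]

\begin{lemma}
\label{lem:three}
Every measurable set satisfies $\Delta(A)\geq0$. For each $\eta\in(0,1)$ there is $\delta>0$, independent of $d$, with the following property: no three disjoint sets $A_1,A_2,A_3\subset\bbR^d$ all satisfy $\gamma(A_i)\geq\eta$ and $\Delta(A_i)\leq\delta$.
\end{lemma}

\begin{proof}
We may assume $0<\gamma(A)<1$. Choose a unit vector $n$ with $b(A)=|b(A)|n$, and let $H=\{z\cdot n>t\}$ have the same measure as $A$. Since $\int_Hz\cdot n\,d\gamma=I(\gamma(A))$,
\[
 \Delta(A)=\int(1_H-1_A)(z\cdot n-t)\,d\gamma
 =\int_{H\triangle A}|z\cdot n-t|\,d\gamma\geq0 .
\]
The slab $|z\cdot n-t|<r$ has measure at most $r$. Hence $\gamma(H\triangle A)\leq r+\Delta(A)/r$ for every $r>0$, and so $\gamma(H\triangle A)\leq2\sqrt{\Delta(A)}$.

Suppose that three sets as in the statement exist, with associated half-spaces $H_i$ and normals $n_i$. Since $|n_1+n_2+n_3|^2\geq0$, we may relabel so that $n_1\cdot n_2\geq-1/2$. Shrink $H_1$ and $H_2$ to parallel half-spaces of measure exactly $\eta$. The measure of their intersection depends only on $\eta$ and on $n_1\cdot n_2\in[-1/2,1]$, and it is positive and continuous in the latter variable. Therefore $\gamma(H_1\cap H_2)\geq c(\eta)>0$, where $c(\eta)$ is independent of $d$.

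On the other hand, $A_1$ and $A_2$ are disjoint, so $\gamma(H_1\cap H_2)\leq4\sqrt\delta$. This is impossible if $\delta<c(\eta)^2/16$.
\end{proof}

We can now show that sets of nearly optimal perimeter cannot nearly fill space.

\begin{prop}
\label{prop:foam}
There is an absolute constant $\eps\in(0,1/100]$ with the following property. For no $d\geq2$ is there a periodic family of disjoint, bounded open sets $E_i\subset\bbR^d$ with smooth boundaries, with $\rho$ sets per unit volume, such that
\begin{equation}
\label{foam}
 1-2\eps\leq\rho V\leq1,\qquad
 (1-\eps)V\leq|E_i|\leq(1+\eps)V,\qquad
 \Per(E_i)\leq(1+\eps)\kappa V .
\end{equation}
\end{prop}

\begin{proof}
We first treat large $d$. The function
\[
 m(\tau):=\sup_{0<p<\tau}\frac{p}{I(p)}
\]
tends to $0$ as $\tau\to0$. Fix $s=50$, and choose $\eta$ so that $4s\,m(\eta)\leq1/20$. Let $\delta$ be the corresponding constant from Lemma~\ref{lem:three}, and let
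\[
 \eps\leq\min\Big\{\frac1{100},\ \frac{\delta}{80s}\Big\}.
\]
Suppose that a family satisfying \eqref{foam} exists. In what follows, $o(1)$ denotes a quantity that tends to zero as $d\to\infty$, uniformly over such families.

For each $x\in\bbR^d$ the sets $A_i(x):=\{z:x+sz\in E_i\}$ are disjoint. Put
\[
 p_i(x):=\gamma(A_i(x)),\qquad \Delta_i(x):=\Delta(A_i(x)).
\]
Then $\sum_ip_i\leq1$, $\int p_i=|E_i|$ and $b(A_i(x))=s\nabla p_i(x)$.

The integral over $x$ of the Gaussian perimeter of $A_i(x)$ equals $s\Per(E_i)$. The Gaussian isoperimetric inequality therefore gives
\begin{equation}
\label{Iupper}
 \int I(p_i)\leq(1+\eps)s\kappa V\leq4sV .
\end{equation}
It follows that for every $\tau\in(0,1)$,
\begin{equation}
\label{mass}
 \int_{\{p_i\geq\tau\}}p_i\geq\big(1-\eps-4s\,m(\tau)\big)V .
\end{equation}
The set $\{p_i\geq1/d\}$ has volume at most $2dV$. By \eqref{sobolev}, H\"older's inequality, and \eqref{mass} with $\tau=1/d$,
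\[
 \int|\nabla p_i|
 \geq\kappa V^{1/d}\|p_i\|_{L^{d/(d-1)}}
 \geq\kappa\,(2d)^{-1/d}\int_{\{p_i\geq1/d\}}p_i
 \geq\big(1-\eps-o(1)\big)\kappa V .
\]
Multiply this by $s$ and subtract it from \eqref{Iupper}. Since $\kappa<2$, we obtain
\begin{equation}
\label{deficit}
 \int\Delta_i\leq\big(4s\eps+o(1)\big)V .
\end{equation}

Let $\langle\,\cdot\,\rangle$ denote the average of a periodic function over a period. We will estimate $\langle\sum_ip_i^2\rangle$ in two incompatible ways.

For the first estimate, let $\mathcal B$ be the set where $\sum_i\Delta_i>\delta$. By \eqref{deficit} and $\rho V\leq1$,
\[
 \langle1_{\mathcal B}\rangle\leq\frac{4s\eps+o(1)}{\delta}\leq\frac1{10}
\]
for large $d$. The function $S:=\sum_ip_i1_{\{p_i\geq\eta\}}$ takes values in $[0,1]$. By \eqref{mass} with $\tau=\eta$,
\[
 \langle S\rangle\geq(1-2\eps)\Big(1-\eps-\frac1{20}\Big)>\frac9{10}.
\]
Outside $\mathcal B$, Lemma~\ref{lem:three} shows that at most two of the $p_i$ are as large as $\eta$. Hence $\sum_ip_i^2\geq S^2/2$ there, and
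\begin{equation}
\label{lowerL2}
 \Big\langle\sum_ip_i^2\Big\rangle
 \geq\frac12\big\langle S\,1_{\mathcal B^c}\big\rangle^2
 \geq\frac12\Big(\frac45\Big)^2=\frac8{25}.
\end{equation}

For the second estimate, let $X$ be uniformly distributed in the ball of volume $|E_i|$ centered at the origin, and let $R$ be the radius of this ball. Let $Z$ be an independent standard Gaussian vector. The Riesz rearrangement inequality gives
\[
 \int p_i^2\leq|E_i|\;\mathbb P\big(|X+\sqrt2\,sZ|\leq R\big).
\]
The event on the right implies
\[
 2s^2|Z|^2\leq Y:=R^2-|X|^2+2\sqrt2\,s\,|X\cdot Z| .
\]
By \eqref{j} we have $R^2\leq2j^2\leq3d^2$. The random variable $Y$ is nonnegative, and
\[
 \mathbb E\,Y\leq\frac{2R^2}{d+2}+2\sqrt2\,sR\leq(6+5s)d .
\]
Also, $|Z|^2\geq d/2$ with probability $1-o(1)$. By Markov's inequality, the probability in question is at most $(6+5s)/s^2+o(1)$, which is less than $1/8$ for large $d$. Since the $E_i$ are disjoint, it follows that $\langle\sum_ip_i^2\rangle\leq1/8$. This contradicts \eqref{lowerL2}, and proves the proposition for all $d$ above an absolute constant $d_0$.

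It remains to treat the finitely many $d\leq d_0$, for which we may decrease $\eps$ further. The quantitative isoperimetric inequality \cite{FMP08} states that if the perimeter of a set exceeds that of a ball of equal volume by a factor of at most $1+\xi$, then the set differs from such a ball by at most a fraction $C_d\sqrt\xi$ of its volume. Under \eqref{foam} there are therefore balls $B_i$ of radius $j$ with $|E_i\triangle B_i|\leq C_d'\sqrt\eps\,V$.

Any two of these balls overlap in volume at most $2C_d'\sqrt\eps\,V$. Their centers are thus separated by at least $2j(1-\xi')$, where $\xi'\to0$ as $\eps\to0$. Shrinking the balls produces a packing of density at least $(1-2\eps)(1-\xi')^d$. The sphere packing density is less than $1$ in each dimension $d\geq2$, so this is impossible when $\eps$ is small enough.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
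Let $\eps$ be as in Proposition~\ref{prop:foam}, and set $c=\eps^3/2$. Suppose that $\beta_d>1-c$ for some $d$. Then some cube $Q$ contains $N$ disjoint open sets with ground state energies less than $1$, where $NV\geq(1-c)|Q|$.

By the Faber--Krahn inequality, each of these sets has volume at least $V$. The sum of their volumes exceeds $NV$ by at most $|Q|-NV\leq\eps^3NV$. Hence at least $(1-\eps)N$ of them have volume at most $(1+\eps^2)V$.

Apply Lemma~\ref{lem:level} to each of the latter sets, and repeat the resulting configuration periodically. The family obtained satisfies \eqref{foam}, because $(1-\eps)(1-c)\geq1-2\eps$. This contradicts Proposition~\ref{prop:foam}.
\end{proof}

Corollary~\ref{cor:pleijel} now follows from \eqref{pleijel}.

\begin{proof}[Proof of Corollary~\ref{cor:cd}]
Stirling's formula and the classical expansion of the first Bessel zero \cite[\S10.21]{DLMF} give
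\[
 \omega_d^{2/d}=\frac{2\pi e}{d}\Big(1-\frac{\log d}{d}+O\Big(\frac1d\Big)\Big),
 \qquad
 j=\frac d2+a\Big(\frac d4\Big)^{1/3}+O(1).
\]
Thus $V_d^{2/d}=\omega_d^{2/d}j^2$ has the expansion on the right-hand side of \eqref{expansion}. In particular, it is comparable to $d$. By Theorem~\ref{thm:main}, $\beta_d^{-2/d}-1$ is comparable to $1/d$. The result follows from
\[
 c_d-V_d^{2/d}=V_d^{2/d}\big(\beta_d^{-2/d}-1\big). \qedhere
\]
\end{proof}

\section{Example: the simplicial partition}
\label{sec:example}

We finish with partitions into cones, which are the local models for points where several cells meet. For an open cone $K\subset\bbR^n$, let $\alpha(K)$ be its \underline{characteristic constant}, the nonnegative root of
\[
 \alpha(\alpha+n-2)=\lambda_1(K\cap\bbS^{n-1}).
\]
When $K$ is connected, this is the degree of the positive homogeneous harmonic function in $K$ that vanishes on the boundary. Define
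\[
 \alpha_k:=\inf\ \max_{1\leq i\leq k}\alpha(K_i),
\]
where the infimum is over all dimensions $n$ and all families of $k$ disjoint, nonempty open cones in $\bbR^n$. The Friedland--Hayman inequality \cite{FH76} gives $\alpha_2=1$.

The natural candidate for general $k$ is the simplicial partition of $\bbR^k$, with cells
\[
 K_i^*=\{x:x_i>x_l\text{ for all }l\neq i\}.
\]
Let $\alpha_k^*$ be the common characteristic constant of these cones. It governs the probability that one of $k$ independent Brownian particles stays in the lead. Its leading behavior $\frac12\log k$ was predicted in \cite{BK10}, by comparison with circular cones. We do not know whether $\alpha_k=\alpha_k^*$ for all $k$, but the difference is bounded.

\begin{theorem}
\label{thm:simplex}
Let $\Lambda(v)$ be the Ornstein--Uhlenbeck ground state energy of a half-line of Gaussian measure $v$. For every $k\geq2$,
\begin{equation}
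\label{simplex}
 \Lambda\Big(\frac1k\Big)\leq\alpha_k\leq\alpha_k^*\leq\Lambda\Big(\frac1{20k}\Big).
\end{equation}
Consequently $\limsup_{k\to\infty}(\alpha_k^*-\alpha_k)\leq\frac12\log20$, and both $\alpha_k$ and $\alpha_k^*$ are equal to
\begin{equation}
\label{alphak}
 \frac12\log k+a\Big(\frac12\log k\Big)^{1/3}-\frac14\log\log k+O(1).
\end{equation}
\end{theorem}

\begin{proof}
A harmonic function that is homogeneous of degree $\alpha$ satisfies $-\Delta u+x\cdot\nabla u=\alpha u$. Hence $\alpha(K)$ is the Dirichlet ground state energy of the Ornstein--Uhlenbeck operator on $K$. This observation is due to Beckner, Kenig and Pipher; see \cite[Chapter~12]{CS05}. By Ehrhard's inequality \cite{Eh84}, half-spaces minimize this energy among open sets of given Gaussian measure. One of any $k$ disjoint cones has measure at most $1/k$, which proves the first inequality in \eqref{simplex}. The second is immediate from the definition of $\alpha_k$.

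For the third, put $v=1/(20k)$, and let $\psi$, $A$ and $\theta$ be as in Lemma~\ref{lem:cap}, in the Gaussian case. Extend $\psi$ by zero, and set $\psi_i(x)=\psi(x_i)$ on $\bbR^k$. These functions and their gradients have polynomial growth, so \eqref{green} and the proof of Lemma~\ref{lem:separate} apply with respect to the measure $\gamma$. The coordinates are independent, and therefore
\[
 D_i=(k-1)\big(\Lambda(2v)+2\theta\big)A^2<20kv\theta=\theta .
\]
Thus the Ornstein--Uhlenbeck ground state energy of $\Omega_i$ is less than $\Lambda(2v)+\theta=\Lambda(v)$.

The function $\psi$ is nondecreasing. Indeed, on the half-line $\varphi\psi'$ has derivative $-\Lambda(2v)\varphi\psi<0$ and tends to zero at infinity. Since $\psi(x_i)>\psi(x_l)$ on $\Omega_i$ for all $l\neq i$, we have $\Omega_i\subset K_i^*$. This gives $\alpha_k^*\leq\Lambda(v)$.

It remains to expand $\Lambda$. On the half-line $(t,\infty)$, the Liouville transformation and the substitution $x=t+y$ give the operator
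\[
 -\frac{d^2}{dy^2}+\frac{t^2}4-\frac12+\frac{ty}2+\frac{y^2}4
 \qquad\text{on }(0,\infty).
\]
As $t\to\infty$, its lowest eigenvalue is $t^2/4-1/2+a(t/2)^{2/3}+o(1)$. The lower bound comes from dropping $y^2/4$, and the upper bound from using the Airy ground state of the remaining operator as a trial function.

If the half-line has measure $e^{-L}$, then $t^2/2=L-\frac12\log(4\pi L)+o(1)$. Hence, for some constant $C$,
\[
 \Lambda(e^{-L})=\frac L2+a\Big(\frac L2\Big)^{1/3}-\frac14\log L+C+o(1).
\]
Substituting $L=\log k$ and $L=\log(20k)$ into \eqref{simplex} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK09}
N.~Alon and B.~Klartag.
Economical toric spines via Cheeger's inequality.
\emph{J. Topol. Anal.}, 1:101--111, 2009.

\bibitem{BK10}
E.~Ben-Naim and P.~L. Krapivsky.
First-passage exponents of multiple random walks.
\emph{J. Phys. A}, 43:495008, 2010.

\bibitem{BM82}
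P.~B\'erard and D.~Meyer.
In\'egalit\'es isop\'erim\'etriques et applications.
\emph{Ann. Sci. \'Ecole Norm. Sup.}, 15:513--541, 1982.

\bibitem{BCCKM}
G.~Berkolaiko, Y.~Canzani, G.~Cox, P.~Kuchment, and J.~L. Marzuola.
Stability of spectral partitions with corners.
arXiv:2411.02378, 2024.

\bibitem{BCCM22}
G.~Berkolaiko, Y.~Canzani, G.~Cox, and J.~L. Marzuola.
Stability of spectral partitions and the Dirichlet-to-Neumann map.
\emph{Calc. Var. Partial Differential Equations}, 61, 2022.

\bibitem{BKS12}
G.~Berkolaiko, P.~Kuchment, and U.~Smilansky.
Critical partitions and nodal deficiency of billiard eigenfunctions.
\emph{Geom. Funct. Anal.}, 22:1517--1540, 2012.

\bibitem{BH17}
V.~Bonnaillie-No\"el and B.~Helffer.
Nodal and spectral minimal partitions: the state of the art in 2016.
In \emph{Shape optimization and spectral theory}, pages 353--397. De Gruyter Open, 2017.

\bibitem{Bo75}
C.~Borell.
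The Brunn--Minkowski inequality in Gauss space.
\emph{Invent. Math.}, 30:207--216, 1975.

\bibitem{B15}
J.~Bourgain.
On Pleijel's nodal domain theorem.
\emph{Int. Math. Res. Not.}, pages 1601--1612, 2015.

\bibitem{BL76}
H.~J. Brascamp and E.~H. Lieb.
On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation.
\emph{J. Funct. Anal.}, 22:366--389, 1976.

\bibitem{CL07}
L.~A. Caffarelli and F.-H. Lin.
An optimal partition problem for eigenvalues.
\emph{J. Sci. Comput.}, 31:5--18, 2007.

\bibitem{CS05}
L.~A. Caffarelli and S.~Salsa.
\emph{A geometric approach to free boundary problems}.
American Mathematical Society, 2005.

\bibitem{CTV05}
M.~Conti, S.~Terracini, and G.~Verzini.
A variational problem for the spatial segregation of reaction-diffusion systems.
\emph{Indiana Univ. Math. J.}, 54:779--815, 2005.

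\bibitem{Eh84}
A.~Ehrhard.
In\'egalit\'es isop\'erim\'etriques et int\'egrales de Dirichlet gaussiennes.
\emph{Ann. Sci. \'Ecole Norm. Sup.}, 17:317--332, 1984.

\bibitem{E15}
R.~Eldan.
A two-sided estimate for the Gaussian noise stability deficit.
\emph{Invent. Math.}, 201:561--624, 2015.

\bibitem{FH76}
S.~Friedland and W.~K. Hayman.
Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions.
\emph{Comment. Math. Helv.}, 51:133--161, 1976.

\bibitem{FMP08}
N.~Fusco, F.~Maggi, and A.~Pratelli.
The sharp quantitative isoperimetric inequality.
\emph{Ann. of Math.}, 168:941--980, 2008.

\bibitem{HHT09}
B.~Helffer, T.~Hoffmann-Ostenhof, and S.~Terracini.
Nodal domains and spectral minimal partitions.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 26:101--138, 2009.

\bibitem{HHT10}
B.~Helffer, T.~Hoffmann-Ostenhof, and S.~Terracini.
On spectral minimal partitions: the case of the sphere.
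In \emph{Around the research of Vladimir Maz'ya III}, pages 153--178. Springer, 2010.

\bibitem{KL78}
G.~A. Kabatiansky and V.~I. Levenshtein.
Bounds for packings on a sphere and in space.
\emph{Problems Inform. Transmission}, 14:1--17, 1978.

\bibitem{KORW}
G.~Kindler, R.~O'Donnell, A.~Rao, and A.~Wigderson.
Spherical cubes and rounding in high dimensions.
In \emph{49th IEEE Symposium on Foundations of Computer Science}, pages 189--198, 2008.

\bibitem{L94}
M.~Ledoux.
Semigroup proofs of the isoperimetric inequality in Euclidean and Gauss space.
\emph{Bull. Sci. Math.}, 118:485--510, 1994.

\bibitem{Li26}
Y.~Li.
A proof of the polygonal Faber--Krahn inequality.
arXiv:2611.27968, 2026.

\bibitem{Lo93}
L.~Lorch.
Some inequalities for the first positive zeros of Bessel functions.
\emph{SIAM J. Math. Anal.}, 24:814--823, 1993.

\bibitem{MN15}
E.~Mossel and J.~Neeman.
Robust dimension free isoperimetry in Gaussian space.
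\emph{Ann. Probab.}, 43:971--991, 2015.

\bibitem{DLMF}
F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert, and C.~W. Clark, editors.
\emph{NIST handbook of mathematical functions}.
Cambridge University Press, 2010.

\bibitem{P56}
\AA.~Pleijel.
Remarks on Courant's nodal line theorem.
\emph{Comm. Pure Appl. Math.}, 9:543--550, 1956.

\bibitem{P09}
I.~Polterovich.
Pleijel's nodal domain theorem for free membranes.
\emph{Proc. Amer. Math. Soc.}, 137:1021--1024, 2009.

\bibitem{Sie45}
C.~L. Siegel.
A mean value theorem in geometry of numbers.
\emph{Ann. of Math.}, 46:340--347, 1945.

\bibitem{St14}
S.~Steinerberger.
A geometric uncertainty principle with an application to Pleijel's estimate.
\emph{Ann. Henri Poincar\'e}, 15:2299--2319, 2014.

\bibitem{S26}
M.~Sundqvist.
The Y-partition is the optimal three-partition for the disc and the harmonic oscillator.
arXiv:2609.21964, 2026.

\end{thebibliography}

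\end{document}
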